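\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Spec}{Spec}
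\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\idim}{idim}

\title[Compact generation for arbitrary group schemes]
{Compact generation for classifying stacks of arbitrary group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for $\Dqc(BG)$ to be compactly
generated, where $G$ is any group scheme over a field. This removes the finite
type hypothesis from a theorem of Hall and Rydh. The condition is one on
subgroups in characteristic zero, and for solvable or locally profinite groups
in any characteristic. Both natural forms of this subgroup criterion fail for
unipotent group schemes in positive characteristic.
\end{abstract}
\maketitle

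\section*{Introduction}
We consider two questions about a group scheme $G$ over a field $k$, which need
not be affine, of finite type, or even quasi-compact:
\begin{enumerate}
\item when is the derived category of $BG$ compactly generated; and
\item to what extent is this decided by the subgroups of $G$?
\end{enumerate}

\subsection*{Compact generation}
Let $\Dqc(BG)$ be the category of quasi-coherent complexes on the fpqc
classifying stack, that is, the limit of the stable $\infty$-categories
$\Dqc(G^n)$ over the nerve of $G$. For $G$ of finite type, its homotopy category
is the usual lisse-\'etale one. In that case Hall and Rydh
\cite[Thm.~A]{HR15}, building on their work with Neeman \cite{HNR19}, proved
that $\Dqc(BG)$ is compactly generated exactly when $k$ has characteristic zero
or $\overline{G}{}^0_\red$ is semi-abelian, where
$\overline{G}=G\otimes_k\overline{k}$. Their theorem has since been extended to
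classes of algebraic stacks; see, for example, \cite[Thm.~1.12]{AHHR22} and
\cite{Hal22}. The stabilizers of such stacks are of finite type.

Many Tannakian groups, Galois groups and $p$-adic groups are not of finite type,
and for these there are partial results in both directions. It is known to be
sufficient that $G$ be affine of finite cohomological dimension, or locally
profinite with a compact open subgroup of finite cohomological dimension; see
\cite{Sch15}, \cite[\S5]{HM24} and \cite[Lem.~9.14]{Zhu25}. In the other
direction, Stefanich \cite[App.~A]{Ste25} showed that $\Dqc(BG)$ is not even
dualizable for a class of groups that includes $\Ga^\infty$ and the arc groups
of positive-dimensional affine groups in characteristic zero. Here
\emph{dualizable} refers to the tensor product of presentable stable
$\infty$-categories; compactly generated categories are dualizable.

Our criterion is stated in terms of an affine subgroup. A \emph{core} of $G$ is
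an affine normal subgroup $H$ of a quasi-compact open subgroup $G'\subseteq G$
such that $G'/H$ is proper. Every group scheme has a core
(Lemma~\ref{L:core}). An affine group scheme is a core of itself, and the cores
of a locally profinite group are its compact open subgroups. In characteristic
$p$, we write $\St_r$ for the $r$th Steinberg module of $\SL_m$.

\begin{maintheorem}\label{MT:A}
Let $G$ be a group scheme over a field $k$ and let $H$ be a core of $G$. The
following conditions are equivalent.
\begin{enumerate}
\item\label{A:cg} $\Dqc(BG)$ is compactly generated.
\item\label{A:dual} $\Dqc(BG)$ is dualizable.
\item\label{A:rep} $H$ has a non-zero finite-dimensional representation of
  finite injective dimension.
\item\label{A:test} If $k$ has characteristic zero: $\HH^n(U,k)=0$ for some $n$,
  where $U$ is the unipotent radical of $H$.

  If $k$ has positive characteristic: there is a homomorphism $H\to\SL_m$ whose
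  kernel has finite cohomological dimension and, for one (equivalently, every)
  such homomorphism, $\St_r$ has finite injective dimension over $H$ for all
  large $r$.
\end{enumerate}
If $G$ is quasi-compact, then these conditions hold if and only if $\Dqc(BG)$
has a non-zero compact object $P$. In that case
\begin{itemize}
\item[(a)] the objects $P\otimes L$, with $L$ an irreducible representation of
  $G$, are compact generators; and
\item[(b)] there is a single compact generator if and only if $G$ has only
  finitely many irreducible representations.
\end{itemize}
\end{maintheorem}

The substance of the theorem is the implication from \eqref{A:dual} to
\eqref{A:rep} and \eqref{A:test}. Dualizability yields one finite-dimensional
representation that effaces all cohomology classes of large degree. We then
trade this representation for a Steinberg module, using the description of
$k[\SL_m/T]$ from Haboush's proof of geometric reductivity \cite{Hab75}.

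For affine $G$, the conditions are also equivalent to products in the category
$\Rep(G)$ of representations having finite cohomological dimension. They imply
that
\[
\Psi\colon \D(\Rep(G))\to\Dqc(BG)
\]
is an equivalence, and the converse holds if $k[G]$ has countable dimension
(Propositions~\ref{P:generation} and~\ref{P:converse}). For affine groups of
finite type, these equivalences and the one with dualizability are contained in
\cite{HR15,HNR19,Ste25}.

\subsection*{Criteria in terms of subgroups}
The criterion of Hall and Rydh can be read in two ways. It says that a subgroup
of finite index in $\overline{H}$ (one whose quotient is a finite scheme) has
finite cohomological dimension. It also says that $\overline{H}$ contains no
$\Ga$ in positive characteristic. Extending the terminology of \cite{HNR19}, we
call $H$ \emph{poor} if $k$ has positive characteristic and, for some
algebraically closed extension $K$ of $k$, the group $H_K$ has a non-trivial
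integral commutative unipotent subgroup. Examples are $\Ga$ and the group of
Witt vectors.

\begin{maintheorem}\label{MT:B}
Let $G$ be a group scheme over a field $k$ and let $H$ be a core of $G$. Each of
the following conditions implies the next.
\begin{enumerate}
\item\label{B:vcd} Some subgroup of finite index in $\overline{H}$ has finite
  cohomological dimension.
\item\label{B:cg} $\Dqc(BG)$ is compactly generated.
\item\label{B:poor} $H$ is not poor, and $H$ is an extension of a group scheme
  of finite type by one of finite cohomological dimension.
\end{enumerate}
All three are equivalent if $k$ has characteristic zero, or if
$\overline{H}{}^0_\red$ has a solvable normal subgroup with quotient of finite
type.
\end{maintheorem}

For $G$ of finite type, this recovers the criterion of \cite{HR15}.
Theorem~\ref{MT:B} also settles all solvable group schemes and all locally
profinite groups. In characteristic $p$, a locally profinite group has
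compactly generated, or dualizable, $\Dqc(BG)$ \emph{only} if it has a compact
open subgroup of finite $p$-cohomological dimension. This excludes
$\GL_2(\F_p(\!(t)\!))$, for instance.

One would like at least one of the two implications to be an equivalence for
all $G$. Neither is.

\begin{maintheorem}\label{MT:C}
Over every field of positive characteristic there are geometrically integral
unipotent group schemes $G_1$, $G_2$ and $G_3$ with the following properties.
\begin{enumerate}
\item\label{C:one} $\Dqc(BG_1)$ is compactly generated, but $\overline{G}_1$ has
  infinite cohomological dimension and no subgroup of finite index other than
  itself.
\item\label{C:two} Both $G_2$ and $G_3$ are extensions of $\Ga$ by a group
  scheme of cohomological dimension at most $1$. They are not poor, and they
  have no non-trivial subgroup of finite type over any field extension. Yet
  $\Dqc(BG_2)$ is compactly generated by the structure sheaf, while $\Dqc(BG_3)$
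  has no non-zero compact object.
\end{enumerate}
\end{maintheorem}

This is why the general criterion in positive characteristic is phrased in terms
of representations. By a theorem of Serre \cite{Ser65}, a profinite group
without $p$-torsion has finite $p$-cohomological dimension as soon as an open
subgroup does. The group $G_3$ shows that the finite quotient in this statement
cannot be replaced by $\Ga$.

\subsection*{Conventions}
Subgroups are closed subgroup schemes. A group scheme is \emph{unipotent} if it
is affine and every non-zero representation has a non-zero fixed vector; it need
not be of finite type. Functors between derived categories are derived. We refer
to \cite[Part~I]{Jan03} for induction, Shapiro's lemma and the
Hochschild--Serre spectral sequence.

\section{Injective dimension over affine group schemes}\label{S:affine}
This section contains the representation theory behind Theorem~\ref{MT:A}.

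For any group scheme $G$, let $f\colon\Spec k\to BG$ be the canonical cover. The
functor $f^*$ is conservative and preserves colimits and tensor products. The
face maps of the nerve are flat, so $\Dqc(BG)$ inherits a left and right
complete $t$-structure with heart $\Rep(G)$, for which $f^*$ is $t$-exact. In
particular,
\begin{equation}\label{E:sum-product}
\bigoplus_{n\geq1}X_n\simeq\prod_{n\geq1}X_n
\qquad\text{whenever } X_n\in\Dqc^{\leq -n}(BG),
\end{equation}
because both sides are the limit over $m$ of the finite sums
$\bigoplus_n\tau^{\geq-m}X_n$. The use of this isomorphism to constrain compact
objects is taken from \cite[\S3]{HNR19}.

For the rest of the section, $G$ is affine. It is then the limit of its
quotients of finite type, and every representation is a union of
finite-dimensional ones. The representations $f_*E=E\otimes k[G]$, with $E$ a
vector space, provide enough injectives, and $\Hom(M,f_*E[j])=0$ in $\Dqc(BG)$
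for $M\in\Rep(G)$ and $j\neq0$. Hence $\Psi$ is an equivalence on bounded below
categories (cf.\ \cite[Thm.~C.1]{HNR19}). Cohomology is computed by the
Hochschild complex. It therefore commutes with filtered colimits of
representations, and it turns cofiltered limits of groups into colimits.

We write $\idim_G V$ for the injective dimension of $V$ in $\Rep(G)$. The
cohomological dimension of $G$ is $\cd G=\idim_Gk$.

\begin{lemma}\label{L:idim}
Let $V$ be a non-zero finite-dimensional representation of $G$ and let $K/k$ be
a field extension.
\begin{enumerate}
\item\label{idim:coh} $\idim_GV\leq d$ if and only if $\HH^j(G,V\otimes M)=0$
  for all $j>d$ and all $M\in\Rep(G)$.
\item\label{idim:field} $\idim_{G_K}V_K=\idim_GV$.
\item\label{idim:sub} If $\Gamma\subseteq G$ is normal or a limit of finite
  group schemes, then $\idim_\Gamma V\leq\idim_GV$.
\item\label{idim:unip} If $G$ is unipotent and $\HH^n(G,V)=0$, then
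  $\idim_GV<n$.
\item\label{idim:tors} If $k$ has characteristic $p>0$ and $\idim_GV<\infty$,
  then every finite $p$-subgroup of $G(K)$ has order at most $\dim V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{idim:coh}, note that tensoring with $M$ preserves injectives, and
that injective dimension is detected by the groups
$\Ext^j(E,V)=\HH^j(G,V\otimes E^\vee)$ with $E$ finite-dimensional.

For \eqref{idim:field}, a representation $M$ of $G_K$ is also one of $G$, and
$V_K\otimes_KM$ has the same Hochschild complex over both groups. This gives
$\leq$. The reverse inequality holds since cohomology commutes with field
extension.

In \eqref{idim:sub}, the fpqc quotient $G/\Gamma$ is affine. This is standard
for normal subgroups. In the other case, it is the limit of the affine schemes
$Q/\Gamma_Q$, where $Q$ runs over the quotients of $G$ of finite type and
$\Gamma_Q$ is the finite image of $\Gamma$. Thus induction is exact and
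$\HH^j(\Gamma,V\otimes M)=\HH^j(G,V\otimes\Ind_\Gamma^GM)$.

In \eqref{idim:unip}, filtering by trivial representations and passing to
colimits gives $\HH^n(G,V\otimes M)=0$ for all $M$. Embedding $M$ in an
injective gives the same in higher degrees, by induction.

Finally, the group algebra of a finite $p$-group is local and self-injective.
So by \eqref{idim:field} and \eqref{idim:sub}, $V_K$ is free over every finite
$p$-subgroup of $G(K)$. This proves \eqref{idim:tors}.
\end{proof}

\begin{definition}
Let $n\geq1$. The affine group scheme $G$ is \emph{$n$-effaceable} if there is
an injection $k\to W$ into a finite-dimensional representation such that
\[
\HH^n(G,M)\to\HH^n(G,W\otimes M)
\]
is zero for every $M\in\Rep(G)$. Equivalently, the composition of the surjection
$W^\vee\to k$ with every morphism $k\to M[n]$ is zero. We call $G$
\emph{effaceable} if it is $n$-effaceable for some $n$.
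\end{definition}

The point is that $W$ does not depend on $M$. If $V\neq0$ is finite-dimensional
and $\idim_GV<n$, then $G$ is $n$-effaceable with $W=\End(V)$. The next
proposition gives the converse.

\begin{proposition}\label{P:steinberg}
Let $G$ be an effaceable affine group scheme. Then there is a homomorphism
$\phi\colon G\to\SL_m$ whose kernel has finite cohomological dimension. If $k$
has characteristic zero, then $\cd G<\infty$. If $k$ has characteristic $p>0$,
then for every such $\phi$ we have $\idim_G\St_r<\infty$ for all large $r$.
\end{proposition}
\begin{proof}
Take $n$ and $W$ as in the definition. If $0\to M\to I\to M'\to0$ is exact with
$I$ injective, then the connecting map $\HH^j(G,M')\to\HH^{j+1}(G,M)$ is
surjective, and it is compatible with $k\to W$. By induction,
\begin{equation}\label{E:efface}
\HH^j(G,M)\to\HH^j(G,W\otimes M)\text{ is zero for all $j\geq n$ and all $M$.}
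\end{equation}
Let $N_0$ be the kernel of $G\to\GL(W)$. As $k\to W$ splits over $N_0$,
restriction from $G$ to $N_0$ is zero on $\HH^j$ for $j\geq n$. The Shapiro
isomorphism $\HH^j(G,\Ind_{N_0}^GM)\simeq\HH^j(N_0,M)$ factors through
restriction, so $\cd N_0<n$. Embedding $\GL(W)$ in some $\SL_m$ proves the first
claim.

Now let $\phi\colon G\to S=\SL_m$ be any homomorphism whose kernel $N$ has
finite cohomological dimension, and let $Q$ be its image. For a representation
$M'$ of $Q$, the group $\HH^a(Q,k[S]\otimes M')$ is the $a$th cohomology of the
associated quasi-coherent sheaf on $S/Q$ \cite[I.4.10, I.5.12]{Jan03}. It
vanishes for $a>\dim S$. The Hochschild--Serre spectral sequence gives
\begin{equation}\label{E:vanish}
\HH^j(G,k[S]\otimes M)=0
\qquad\text{for all $j>\cd N+\dim S$ and all $M$.}
\end{equation}
In characteristic zero, $k$ is a direct summand of $k[S]$, and so
$\cd G<\infty$.

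Suppose that $k$ has characteristic $p$. Let $T\subseteq B\subseteq S$ be the
diagonal torus and a Borel subgroup, and let $\rho$ be the half-sum of the
positive roots. The open orbit $S/T\subseteq S/B\times S/B$ consists of the
pairs of flags in general position. It is the non-vanishing locus of an
invariant section of $\mathcal{L}(\rho)\boxtimes\mathcal{L}(\rho)$. Hence
$k[S/T]$ is the increasing union of the spaces of sections of the powers of this
line bundle. The module $\St_r=\HH^0(S/B,\mathcal{L}((p^r-1)\rho))$ is
absolutely irreducible and self-dual \cite[II.3.18]{Jan03}. Therefore, as in
\cite{Hab75},
\begin{equation}\label{E:haboush}
k[S/T]=\bigcup_r\St_r\otimes\St_r=\bigcup_r\End(\St_r),
\end{equation}
and the constant functions correspond to the scalar endomorphisms. Moreover,
$k[S/T]=k[S]^T$ is a direct summand of $k[S]$.

Put $E=W/k$ and let $\xi\colon E[-1]\to k$ be the class of the extension $W$.
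Fix $s>\cd N+\dim S$. By \eqref{E:vanish}, the composition
\[
E^{\otimes s}[-s]\xrightarrow{\ \xi^{\otimes s}\ }k\longrightarrow k[S/T]
\]
is zero. Since $E$ is finite-dimensional, \eqref{E:haboush} shows that the
composition of $\xi^{\otimes s}$ with $k\to\End(\St_r)$ is already zero for all
large $r$. By adjunction, $\xi^{\otimes s}\otimes\St_r=0$.

On the other hand, \eqref{E:efface} says that $\xi\otimes M$ induces a
surjection $\HH^{j-1}(G,E\otimes M)\to\HH^j(G,M)$ for all $j\geq n$ and all $M$.
Applying this $s$ times, $\xi^{\otimes s}\otimes M$ induces a surjection onto
$\HH^j(G,M)$ for all $j\geq n+s$. When $M=\St_r\otimes M'$, this surjection is
zero. Thus $\idim_G\St_r<n+s$.
\end{proof}

\begin{corollary}\label{C:field}
An affine group scheme $G$ is effaceable if and only if it has a non-zero
finite-dimensional representation of finite injective dimension. For a field
extension $K/k$, this holds for $G$ if and only if it holds for $G_K$.
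\end{corollary}
\begin{proof}
Only the descent from $K$ to $k$ remains to be proved. Let $V$ be such a
representation of $G_K$. Choose $\phi\colon G\to\SL_m$ over $k$ such that
$(\ker\phi)_K$ acts trivially on $V$. This kernel has finite cohomological
dimension by Lemma~\ref{L:idim}\eqref{idim:sub}. By
Proposition~\ref{P:steinberg}, the trivial representation or a Steinberg module
has finite injective dimension over $G_K$. Both are defined over $k$, so
Lemma~\ref{L:idim}\eqref{idim:field} applies.
\end{proof}

We will use the following observation, which comes from taking a
finite-dimensional subrepresentation of the $0$-cycles of a complex.
\begin{itemize}
\item[$(*)$] If $X\in\D(\Rep(G))$, then every element of $\cH^0(X)$ is in the
  image of a morphism $E\to X$, where $E$ is a finite-dimensional
  representation.
\end{itemize}
The next argument is standard; compare \cite[\S2]{HNR19} and
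\cite[Lem.~9.14]{Zhu25}.

\begin{proposition}\label{P:generation}
Let $V\neq0$ be finite-dimensional with $\idim_GV=d<\infty$. Then the
representations $V^\vee\otimes E$, with $E$ finite-dimensional, compactly
generate $\Dqc(BG)$. Moreover, $\Psi$ is an equivalence, and the derived
products $\mathsf{R}^j\prod$ in $\Rep(G)$ vanish for $j>d$.
\end{proposition}
\begin{proof}
Let $P=V^\vee\otimes E$, so that $\Ext^j(P,-)=0$ for $j>d$. Let $\mathcal{T}$ be
either $\Dqc(BG)$ or $\D(\Rep(G))$. We claim that $\Hom(P,X)=0$ for
$X\in\mathcal{T}^{\leq-d-2}$. In $\Dqc(BG)$, this follows from the Milnor
sequence for $X=\lim_m\tau^{\geq-m}X$. In $\D(\Rep(G))$, represent $X$ by a
K-injective complex $I$ of injectives. Then $I^{-d-1}\to I^{-d}\to\cdots$ is an
injective resolution of some $Z$, and $\Hom(P,X)=\Ext^{d+1}(P,Z)=0$.

It follows that $\Hom(P,X)=\Hom(P,\tau^{\geq-d-1}X)$ for all $X\in\mathcal{T}$.
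The right side is computed by the Hochschild complex and commutes with
coproducts, so $P$ is compact. If $\cH^0(X)\neq0$, then $(*)$ gives a morphism
$E\to\tau^{\geq-d-1}X$ that is non-zero on $\cH^0$. It stays non-zero when
composed with the surjection $V^\vee\otimes V\otimes E\to E$. So the objects $P$
compactly generate both categories. Since $\Psi$ preserves coproducts and is
fully faithful on their shifts, it is an equivalence. Finally, if
$\mathsf{R}^j\prod_\lambda M_\lambda\neq0$, then we have just seen that
$\prod_\lambda\Ext^j(P,M_\lambda)\neq0$ for some $P$. Hence $j\leq d$.
\end{proof}

\begin{proposition}\label{P:converse}
The affine group scheme $G$ is effaceable if either
\begin{enumerate}
\item $\mathsf{R}^n\prod=0$ in $\Rep(G)$ for some $n\geq1$; or
\item $k[G]$ has countable dimension and $\Psi$ is full.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $z\colon k\to X$ be a morphism in $\D(\Rep(G))$ with $\cH^0(X)=0$. Applying
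$(*)$ to its fiber gives a surjection $e\colon E\to k$ with $E$
finite-dimensional and $ze=0$. We assume that $G$ is not effaceable and
contradict this.

In the first case, for each isomorphism class of such surjections $e$, choose
$z_e\colon k\to M_e[n]$ with $z_ee\neq0$. The object $X=\prod_eM_e[n]$ has
$\cH^0(X)=0$, but no $e$ kills $(z_e)\colon k\to X$.

In the second case, write $k[G]$ as an increasing union of finite-dimensional
subrepresentations $W_n\ni1$, where $n\geq1$. Choose $z_n\colon k\to M_n[n]$ not
killed by $W_n^\vee\to k$. By \eqref{E:sum-product} and the fullness of $\Psi$,
these are the components of a morphism $z\colon k\to\bigoplus_nM_n[n]$ in
$\D(\Rep(G))$. Suppose that $e\colon E\to k$ kills $z$. As $k[G]$ is injective,
$k\to k[G]$ extends to $E^\vee\to W_n$ for some $n$. Then $W_n^\vee\to k$
factors through $e$ and kills $z_n$, a contradiction.
\end{proof}

\section{Compact generation for arbitrary group schemes}\label{S:general}
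We now pass between a group scheme and its core, and deduce Theorem~\ref{MT:A}.
The necessary adjoint functors are constructed in Appendix~\ref{A:appendix}.

\begin{definition}
A morphism $c\colon C\to Y$ in $\Dqc(BG)$ is \emph{small} if its composition
with any morphism $Y\to\bigoplus_{n\geq1}X_n$ factors through a finite subsum.
It is \emph{$n$-null} if its composition with any morphism $Y\to X$, where
$X\in\Dqc^{\leq-n}(BG)$, is zero. We say that $G$ \emph{satisfies}
$(\mathrm{E})$ if, for some $n\geq1$, there is an $n$-null morphism
$C\to\cO_{BG}$ that is surjective on $\cH^0$.
\end{definition}

\begin{lemma}\label{L:null}
Let $G$ be a group scheme over $k$.
\begin{enumerate}
\item\label{null:small} Every small morphism is $n$-null for some $n\geq1$.
\item\label{null:sub} Let $H\subseteq G$ be a subgroup such that $G/H$ is a
  scheme of finite type. If $G$ satisfies $(\mathrm{E})$, then so does $H$.
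\item\label{null:affine} If $G$ is affine and satisfies $(\mathrm{E})$, then $G$
  is effaceable.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c\colon C\to Y$ is not $n$-null for any $n$, choose $z_n\colon Y\to X_n$
with $X_n\in\Dqc^{\leq-n}(BG)$ and $z_nc\neq0$. By \eqref{E:sum-product}, these
define a morphism $Y\to\bigoplus X_n$, which shows that $c$ is not small. This
proves \eqref{null:small}.

For the other two claims, let $c\colon C\to\cO_{BG}$ be $n$-null and surjective
on $\cH^0$. Let $\pi\colon BH\to BG$ be the induced morphism and let
$g=\dim G/H$. If $X\in\Dqc^{\leq-n-g}(BH)$, then $\pi_*X\in\Dqc^{\leq-n}(BG)$ by
Lemma~\ref{L:adjoints}\eqref{adj:push}. By adjunction, $\pi^*c$ is $(n+g)$-null,
which proves \eqref{null:sub}.

For \eqref{null:affine}, factor $c$ through $c'\colon\tau^{\geq-n}C\to k$. For
every representation $M$ we have $\Hom(\tau^{\geq-n}C,M[n])=\Hom(C,M[n])$, so
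$c'$ kills every morphism $k\to M[n]$. The source of $c'$ is bounded below, so
$(*)$ applies to it. We obtain a surjection $E\to k$, with $E$
finite-dimensional, that factors through $c'$.
\end{proof}

\begin{lemma}\label{L:dualizable}
If $\Dqc(BG)$ is dualizable, then every quasi-compact open subgroup
$G'\subseteq G$ satisfies $(\mathrm{E})$.
\end{lemma}
\begin{proof}
For a dualizable category $\mathcal{C}$, the colimit functor from ind-objects of
$\mathcal{C}$ to $\mathcal{C}$ has a left adjoint
\cite[\S\S21.1.2, D.7.3]{Lur18}, \cite[\S1]{Efi24}. Let $(C_\alpha)$ be its
value on an object $Y$. Then $Y=\varinjlim C_\alpha$, and the adjunction shows
that each $c_\alpha\colon C_\alpha\to Y$ is small.

Let $i\colon BG'\to BG$ be the induced morphism. By Lemmas~\ref{L:core} and
\ref{L:adjoints}\eqref{adj:etale}, $i^*$ has a $t$-exact left adjoint $i_!$, and
there is a natural split epimorphism $r\colon i^*i_!\to\mathrm{id}$. Take
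$Y=i_!\cO_{BG'}$. Since $i^*$ and $\cH^0$ preserve filtered colimits, there is
an $\alpha$ for which
\[
c=r_{\cO}\circ i^*c_\alpha\colon i^*C_\alpha\to\cO_{BG'}
\]
is surjective on $\cH^0$. By Lemma~\ref{L:null}\eqref{null:small}, $c_\alpha$ is
$n$-null for some $n$. If $z\colon\cO_{BG'}\to X$ is a morphism with
$X\in\Dqc^{\leq-n}(BG')$, then $zc=r_X\circ i^*(i_!z\circ c_\alpha)=0$. Thus $c$
is $n$-null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:A}]
Let $H\subseteq G'\subseteq G$ be as in the definition of a core, with induced
morphisms $\pi\colon BH\to BG'$ and $i\colon BG'\to BG$.

The implication \eqref{A:cg}$\implies$\eqref{A:dual} is general. If
\eqref{A:dual} holds, then $H$ is effaceable by Lemmas~\ref{L:dualizable}
and~\ref{L:null}, and \eqref{A:rep} follows from Corollary~\ref{C:field}.

Assume \eqref{A:rep}. Then $\Dqc(BH)$ is compactly generated by
Proposition~\ref{P:generation}. A functor whose right adjoint is conservative
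and preserves coproducts carries a set of compact generators to a set of compact
generators \cite[Lem.~3.1]{HR15}. As in \cite[Lem.~3.2]{HR15}, this applies to
$\pi_*$, by Lemma~\ref{L:adjoints}\eqref{adj:proper}. It also applies to $i_!$,
whose right adjoint is $i^*$. This proves \eqref{A:cg}.

In positive characteristic, \eqref{A:rep} and \eqref{A:test} are equivalent by
Proposition~\ref{P:steinberg}. In characteristic zero, the same proposition
shows that \eqref{A:rep} is equivalent to $\cd H<\infty$. The quotient $H/U$ is
a limit of reductive groups, so it has cohomological dimension $0$. Hence
$\cd H=\cd U$, by the Hochschild--Serre spectral sequence and
Lemma~\ref{L:idim}\eqref{idim:sub}. Now apply
Lemma~\ref{L:idim}\eqref{idim:unip}.

Suppose from now on that $G$ is quasi-compact. Then $f_*$ preserves coproducts,
so $f^*$ preserves compact objects. Thus compact objects of $\Dqc(BG)$ have
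finite-dimensional total cohomology; in particular, they have duals. If $P\neq0$
is compact, then so is $P\otimes P^\vee$. The evaluation
$P\otimes P^\vee\to\cO_{BG}$ is therefore small, and it is surjective on
$\cH^0$. So $G$ satisfies $(\mathrm{E})$. As $G/G'$ is finite and $G'/H$ is
proper, $H$ is effaceable by Lemma~\ref{L:null}. Hence \eqref{A:rep} holds.
Conversely, \eqref{A:cg} clearly provides a non-zero compact object.

Representations of $G$ are comodules over $\Gamma(G,\cO_G)$, so the irreducible
ones are finite-dimensional and the objects $P\otimes L$ are compact. If
$X\neq0$, then $P^\vee\otimes X\neq0$, so it receives a non-zero morphism from a
compact object. A compact object is a finite extension of shifts of irreducible
representations. Hence $\Hom(P\otimes L[j],X)\neq0$ for some irreducible $L$ and
some $j$. This proves (a), and the ``if'' part of (b).

Finally, let $P$ be a single compact generator and let $\Sigma$ be the finite
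set of composition factors of its cohomology. Consider the complexes whose
cohomology has all its irreducible subquotients in $\Sigma$. They form a
localizing subcategory containing $P$, which must be all of $\Dqc(BG)$. So
$\Sigma$ contains every irreducible representation.
\end{proof}

\section{Subgroups and compact generation}\label{S:subgroups}
Here we prove Theorem~\ref{MT:B}. Finite injective dimension need not survive
restriction to a subgroup: in characteristic zero, $\SL_2^\infty$ has
cohomological dimension $0$ and contains $\Ga^\infty$. We therefore detect poor
groups through their profinite subgroups.

\begin{lemma}\label{L:not-poor}
Let $H$ be an affine group scheme in characteristic $p>0$. Let $N\subseteq H$ be
a normal subgroup with $\cd N=d<\infty$ and $H/N$ of finite type. Suppose that
there is an $e$ such that, for every field extension $K/k$, the finite
$p$-subgroups of $H(K)$ have order at most $p^e$. Then $H$ is not poor.
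\end{lemma}
\begin{proof}
Suppose that $A\subseteq H_K$ is non-trivial, integral, commutative and
unipotent, with $K$ algebraically closed. There is a non-zero homomorphism
$\chi\colon A\to\Ga$, and it is faithfully flat since $A$ is integral. Let
$s>d+e$ and replace $K$ by an algebraic closure of the function field of $A^s$.
The generic point gives $a_1,\dots,a_s\in A(K)$ such that the $\chi(a_j)$ are
linearly independent over $\F_p$.

The $a_j$ generate a finite abelian $p$-group in each quotient of $A$ of finite
type. The limit of these groups is an abelian pro-$p$ group $\Gamma\subseteq A$
with $s$ generators that surjects onto $(\Z/p\Z)^s$. Thus
$\Gamma\simeq\Z_p^a\times\Gamma_0$, with $\Gamma_0$ finite of order at least
$p^{s-a}$. By hypothesis $s-a\leq e$. The image of $\Gamma$ in $(H/N)_K$ is
finite, so $N_K$ contains a copy of $\Z_p^a$. This group has cohomological
dimension $a$, so $a\leq d$ by Lemma~\ref{L:idim}. Hence $s\leq d+e$, a
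contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:B}]
Let $H_1\subseteq\overline{H}$ be as in \eqref{B:vcd} and let
$V=\overline{k}[\overline{H}/H_1]$. Then $V$ is finite-dimensional and
$\HH^j(\overline{H},V\otimes M)=\HH^j(H_1,M)$, so $V$ has finite injective
dimension. Corollary~\ref{C:field} and Theorem~\ref{MT:A} give \eqref{B:cg}.

If \eqref{B:cg} holds, let $V$ be as in Theorem~\ref{MT:A}\eqref{A:rep} and let
$N$ be the kernel of $H\to\GL(V)$. Then $\cd N<\infty$ by
Lemma~\ref{L:idim}\eqref{idim:sub}, and $H$ is not poor by
Lemmas~\ref{L:idim}\eqref{idim:tors} and~\ref{L:not-poor}. This is
\eqref{B:poor}.

Now assume \eqref{B:poor}, and let $Q=H/N$ be of finite type with
$\cd N<\infty$. In characteristic zero, $\cd Q<\infty$ by \cite[Thm.~B]{HR15},
so $\cd H<\infty$ and \eqref{B:vcd} holds. In positive characteristic, suppose
that $R=\overline{H}{}^0_\red$ has a solvable normal subgroup with quotient of
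finite type. It suffices to show that $\overline{Q}{}^0_\red$ is a torus.
Indeed, its preimage in $\overline{H}$ then has finite index and cohomological
dimension at most $\cd N$.

Write $R=\varprojlim R_i$, where the $R_i$ are the geometric reduced identity
components of the quotients of $H$ of finite type. The transition maps are
surjective, so they map Borel subgroups onto Borel subgroups and induce dominant
morphisms of flag varieties. Let $K$ be an algebraic closure of the union of the
function fields of these flag varieties. The generic points give compatible
Borel subgroups of the $(R_i)_K$. Their unipotent radicals $U_i$ form an inverse
system with surjective transition maps.

Unipotent groups of finite type are solvable, so the hypothesis on $R$ implies
that $\varprojlim U_i\subseteq R_K$ is solvable. Hence the $U_i$ have bounded
derived length. If some $R_i$ is not a torus, then $U_i\neq1$. Let $j$ be
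maximal such that the derived subgroup $\mathcal{D}^jU_i$ is non-trivial for
some $i$. Then $\varprojlim_i\mathcal{D}^jU_i$ is a non-trivial integral
commutative unipotent subgroup of $H_K$, contrary to \eqref{B:poor}.
\end{proof}

\section{Three unipotent group schemes}\label{S:examples}
In this section, $k$ has characteristic $p>0$ and we construct the groups of
Theorem~\ref{MT:C}. Recall that a non-trivial unipotent group of finite type
over an algebraically closed field contains $\alpha_p$ or $\Z/p\Z$, and that
both have infinite cohomological dimension.

\subsection*{The groups $G_1$ and $G_2$}
Let $A=k\langle x_1,x_2,\dots\rangle$ be the free associative algebra, with
$\deg x_n=n$, $x_0=1$ and coproduct $x_n\mapsto\sum_{i+j=n}x_i\otimes x_j$. Its
graded dual $C_2$ is the Hopf algebra of quasi-symmetric functions \cite{MR95}.
It has a basis $M_w$ indexed by the words $w$ in the letters $1,2,\dots$, with
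coproduct $M_w\mapsto\sum_{w=uv}M_u\otimes M_v$. After any field extension,
$C_2$ is a subring of a power series ring, and hence a domain.

The element $x_1$ is primitive, so $x_1^p$ is primitive and generates a graded
Hopf ideal of $A$. Let $C_1\subseteq C_2$ be the graded dual of $A/(x_1^p)$. It
is the Hopf subalgebra spanned by those $M_w$ for which $w$ does not contain $p$
consecutive letters $1$. Put $G_1=\Spec C_1$ and $G_2=\Spec C_2$. These groups
are geometrically integral, and they are unipotent because their Hopf algebras
are connected graded.

\begin{proposition}\label{P:qsym}
The groups $G_1$ and $G_2$ have the properties stated in Theorem~\ref{MT:C}.
\end{proposition}
\begin{proof}
Let $V\subseteq C_1$ be the subrepresentation spanned by the $M_w$ with $w=1^j$
and $0\leq j<p$. Every other word occurring in $C_1$ is uniquely of the form
$1^jaw'$, where $j<p$, $a\geq2$ and $w'$ is an arbitrary word occurring in
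$C_1$. The formula for the coproduct shows that $M_{1^jaw'}\mapsto M_{w'}$
defines an isomorphism of right comodules
\[
C_1/V\simeq\bigoplus_{0\leq j<p,\ a\geq2}C_1.
\]
So $\idim_{G_1}V\leq1$, and $\Dqc(BG_1)$ is compactly generated. The Hopf
subalgebra $k[x_1]/(x_1^p)$ of $A/(x_1^p)$ corresponds to a subgroup
$\alpha_p\subseteq G_1$, so $\cd G_1=\infty$ by
Lemma~\ref{L:idim}\eqref{idim:sub}. The only finite-dimensional subalgebra of
the domain $C_1\otimes\overline{k}$ is $\overline{k}$. Hence $\overline{G}_1$
has no other subgroup of finite index than itself.

In the same way, removing the first letter gives
$C_2/k\simeq\bigoplus_{a\geq1}C_2$, so $\cd G_2\leq1$. The structure sheaf is
then a compact generator, by Proposition~\ref{P:generation} and unipotence. The
primitive element $M_1$ defines a faithfully flat homomorphism $G_2\to\Ga$. By
Lemma~\ref{L:idim}, its kernel has cohomological dimension at most $1$, and no
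$(G_2)_K$ contains $\alpha_p$ or $\Z/p\Z$. Finally, $G_2$ is not poor by
Lemma~\ref{L:not-poor}.
\end{proof}

\subsection*{The group $G_3$}
We obtain $G_3$ as the limit of a tower of unipotent groups over $\Ga$. Each
step kills a class in the second cohomology of the kernel, while preserving
finitely many prescribed classes on the whole group. The construction is
motivated by the actions of $(\Z/p\Z)^\infty$ that raise dimension to infinity,
due to Dranishnikov and West \cite{DW97}; we do not use their results.

Let $k=\F_p$ and $\Ga=\Spec k[t]$. Let $V_m\subseteq k[t]$ be the
subrepresentation of polynomials of degree less than $p^m$. We say that a
finite-dimensional representation of $\Ga$ has \emph{level} $\leq c$ if its
matrix coefficients lie in $V_c$. Both $V_m$ and $V_m^\vee$ have level $\leq m$.
If $L$ has level $\leq c$, then so do its subquotients, and its Frobenius twist
$L^{(R)}$ has level $\leq c+R$. A tensor product of $j+1$ representations of
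level $\leq c$ has level $\leq c+j$.

\begin{lemma}\label{L:digit}
If $L$ has level $\leq s$, then the map
\[
\HH^*(\Ga,L\otimes(V_1^\vee)^{(s)})\to\HH^*(\Ga,L)
\]
induced by the dual of $k\subseteq V_1$ is zero.
\end{lemma}
\begin{proof}
Identify $V_1^{(s)}$ with the span of the $t^{jp^s}$ for $0\leq j<p$.
Multiplication is an isomorphism of coalgebras
$V_s\otimes V_1^{(s)}\otimes k[t^{p^{s+1}}]\to k[t]$. Under it,
$L\otimes(V_1^\vee)^{(s)}$ is the external tensor product of the comodules $L$,
$(V_1^\vee)^{(s)}$ and $k$. By the K\"unneth formula, it suffices to show that
$V_1^\vee\to k$ induces zero on cohomology over the coalgebra $V_1$. Comodules
over $V_1$ are modules over $k[\partial]/(\partial^p)$, and $V_1^\vee$ is free
of rank one. So it is injective, and its socle maps to zero in $k$.
\end{proof}

An inverse system $(T_m)$ is \emph{pro-zero} if for every $m$ there is an
$m'\geq m$ such that $T_{m'}\to T_m$ is zero. Pro-zero systems are closed under
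subobjects, quotients and extensions.

Let $\mathcal{P}_d$ be the category of homogeneous strict polynomial functors of
degree $d>0$ on finite-dimensional vector spaces \cite[\S\S2--3]{FS97}. Its
objects have finite length. We need the classical fact that every simple object
embeds in a functor of the form
\begin{equation}\label{E:tensor}
V\mapsto V^{(r_1)}\otimes\dots\otimes V^{(r_e)},
\qquad e\geq1,\quad 0\leq r_1\leq\dots\leq r_e.
\end{equation}
Indeed, by Steinberg's theorem \cite[II.3.17]{Jan03}, a simple functor is a
tensor product of Frobenius twists of simple functors with $p$-restricted
highest weights. The latter have a non-zero weight space of weight $(1,\dots,1)$
\cite[\S6.4]{Gre80} and are self-dual, so they embed in tensor powers.

\begin{lemma}\label{L:functor}
Let $\Phi\in\mathcal{P}_d$ with $d>0$, and let $a,c\geq0$. Then the inverse
system
\[
T^a_m(\Phi)=\bigoplus_{(R,L)}
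\HH^a\bigl(\Ga,L\otimes\Phi(V_m^\vee)^{(R)}\bigr)
\]
is pro-zero. The sum is over all $R\geq0$ and all isomorphism classes of
representations $L$ of level $\leq R+c$.
\end{lemma}
\begin{proof}
First let $\Phi$ be of the form \eqref{E:tensor}. Given $m$, put
$s=\max(c,m)+e$. For every $(R,L)$, the representation
$L'=L\otimes\Phi(V_m^\vee)^{(R)}$ has level $\leq R+r_e+s$. The inclusion
$V_m\subseteq V_{s+1}$ factors through the multiplication map
$V_m\otimes V_1^{(s)}\to V_{s+1}$. Dualize this and apply it in the last tensor
factor of $\Phi$. It follows that
$L\otimes\Phi(V_{s+1}^\vee)^{(R)}\to L'$ factors through
\[
L'\otimes(V_1^\vee)^{(R+r_e+s)}\to L'.
\]
By Lemma~\ref{L:digit}, the map $T^a_{s+1}(\Phi)\to T^a_m(\Phi)$ is zero.

For general $\Phi$ we use induction on $a$, starting from $T^{-1}=0$. Short
exact sequences in $\mathcal{P}_d$ give long exact sequences of inverse systems,
so we may assume that $\Phi$ is simple. Embed it in a functor $\Phi'$ of the
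form \eqref{E:tensor}. In the exact sequence
$T^{a-1}(\Phi'/\Phi)\to T^a(\Phi)\to T^a(\Phi')$ the outer terms are pro-zero,
and hence so is the middle one.
\end{proof}

Let $\VV_m$ be the vector group associated to $V_m$, with its linear action of
$\Ga$.

\begin{lemma}\label{L:pro-zero}
Let $Q$ be a unipotent group of finite type, acting on $\VV_m$ through a
faithfully flat homomorphism $Q\to\Ga$. Let $M$ be a finite-dimensional
representation of $Q$. For $a\geq0$ and $b>0$, the inverse system
$\HH^a(Q,M\otimes\HH^b(\VV_m,k))$ is pro-zero.
\end{lemma}
\begin{proof}
Filtering $M$, we may assume that $M=k$. If $Z\subseteq Q$ is central and acts
trivially on a representation $L$, then the Hochschild--Serre spectral sequence
for $\HH^*(Q,L)$ has $E_2$-page $\HH^*(Q/Z,L)\otimes\HH^*(Z,k)$, naturally in
$L$. Since $Q$ is nilpotent, $Q\to\Ga$ is a composition of finitely many central
extensions. We may therefore assume that $Q=\Ga$.

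If $p$ is odd, then the cohomology of the vector group $\VV$ associated to $V$
is
\[
\HH^*(\VV,k)=\bigotimes_{r\geq0}\Lambda(V^\vee)^{(r)}\otimes
\bigotimes_{r\geq1}\Sym(V^\vee)^{(r)},
\]
with exterior generators in degree $1$ and symmetric generators in degree $2$.
If $p=2$, then it is $\bigotimes_{r\geq0}\Sym(V^\vee)^{(r)}$, with generators in
degree $1$. These identifications are natural in $V$ and $\GL(V)$-equivariant
\cite[\S4]{CPSK77}, \cite[I.4.27]{Jan03}. In each multihomogeneous summand of
degree $b$, single out a non-constant factor with the largest twist $R$. This
writes $\HH^b(\VV,k)$ as a direct sum of functors
\[
\Theta(V^\vee)\otimes\Phi(V^\vee)^{(R)}.
\]
Here $\Phi$ is $\Lambda^j$ or $\Sym^j$ with $1\leq j\leq b$, and $\Theta$ is a
quotient of a tensor product of fewer than $b$ Frobenius twists of order at most
$R$.

Fix $m$. Then $L=\Theta(V_m^\vee)$ has level $\leq R+m+b$. On the corresponding
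summand, the transition map from $m'$ to $m$ factors through
$L\otimes\Phi(V_{m'}^\vee)^{(R)}\to L\otimes\Phi(V_m^\vee)^{(R)}$. Apply
Lemma~\ref{L:functor} with $c=m+b$ to the finitely many functors $\Phi$. We
obtain a single $m'$ for which all these maps are zero on $\HH^a(\Ga,-)$.
\end{proof}

\begin{proposition}\label{P:kill}
Let $Q$ be a unipotent group of finite type, let $Q\to\Ga$ be faithfully flat
with kernel $N$, and let $w\in\HH^2(N,k)$. Let $M_1,\dots,M_l$ be
finite-dimensional representations of $Q$ and let $n_1,\dots,n_l\geq0$. Then
there is an extension $Q'$ of $Q$ by a vector group, split as a morphism of
schemes, such that
\begin{enumerate}
\item $w$ pulls back to zero on the kernel of $Q'\to\Ga$; and
\item $\HH^{n_j}(Q,M_j)\to\HH^{n_j}(Q',M_j)$ is injective for every $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Shapiro's lemma, restriction to $N$ followed by evaluation at $t=0$ is an
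isomorphism $\HH^2(Q,k[t])\to\HH^2(N,k)$. Represent the preimage of $w$ by a
Hochschild $2$-cocycle. For all large $m$, it takes values in $V_m$ and so
defines an extension
\[
1\to\VV_m\to Q^{[m]}\to Q\to1
\]
with underlying scheme $\VV_m\times Q$. There are inclusions
$Q^{[m]}\subseteq Q^{[m+1]}$ over $Q$. The cocycle becomes a coboundary on
$Q^{[m]}$, so every $Q^{[m]}$ satisfies (1).

Fix a finite-dimensional $M$ and an integer $n$. Let $K_m$ be the kernel of
$\HH^n(Q,M)\to\HH^n(Q^{[m]},M)$, so that $K_{m+1}\subseteq K_m$. The
Hochschild--Serre spectral sequences
\[
E_2^{a,b}=\HH^a(Q,M\otimes\HH^b(\VV_m,k))\Rightarrow\HH^{a+b}(Q^{[m]},M)
\]
form an inverse system. They give $(K_m)$ a finite filtration whose graded
pieces are subquotients of the systems $E_2^{n-r,r-1}$ with $2\leq r\leq n$. By
Lemma~\ref{L:pro-zero}, $(K_m)$ is pro-zero. Its transition maps are injective,
so $K_m=0$ for large $m$. Thus $Q'=Q^{[m]}$ satisfies (2) for large $m$.
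\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:C}]
By Proposition~\ref{P:qsym}, only $G_3$ remains to be constructed. By
Theorem~\ref{MT:A}, Corollary~\ref{C:field} and
Lemma~\ref{L:idim}\eqref{idim:field}, we may work over $k=\F_p$.

We construct a tower $\cdots\to Q_1\to Q_0\to\Ga$ of faithfully flat
homomorphisms of unipotent groups whose underlying schemes are affine spaces.
Let $Q_0$ be the group of Witt vectors of length two, mapping to $\Ga$ by its
first coordinate. Let $N_i$ denote the kernel of $Q_i\to\Ga$. Any such $Q_i$
contains $\Ga$ over $\overline{k}$, and hence finite $p$-subgroups of unbounded
order. By Lemma~\ref{L:idim}\eqref{idim:unip} and \eqref{idim:tors}, it follows
that $\HH^n(Q_i,M)\neq0$ for all $n\geq0$ and all finite-dimensional $M\neq0$.

A \emph{task of stage $j$} is either a class $w\in\HH^2(N_j,k)$, or a pair
$(M,n)$ consisting of a non-zero finite-dimensional representation of $Q_j$, up
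to isomorphism, and an integer $n\geq0$. Each stage has countably many tasks. By
a diagonal enumeration, we can arrange that step $i$ treats one task of a stage
$j\leq i$, and that every task is eventually treated. Along the way we keep a
finite list of non-zero cohomology classes on $Q_i$, which is initially empty.
\begin{itemize}
\item To treat $(M,n)$, put $Q_{i+1}=Q_i$ and add a non-zero element of
  $\HH^n(Q_i,M)$ to the list.
\item To treat $w$, use Proposition~\ref{P:kill} to find $Q_{i+1}\to Q_i$ such
  that $w$ pulls back to zero on $N_{i+1}$ and all classes on the list remain
  non-zero.
\end{itemize}

Let $G_3=\varprojlim Q_i$. It is geometrically integral and unipotent, and it is
an extension of $\Ga$ by $N=\varprojlim N_i$. By construction
$\HH^2(N,k)=\varinjlim\HH^2(N_i,k)=0$, so $\cd N\leq1$ by
Lemma~\ref{L:idim}\eqref{idim:unip}. Every non-zero finite-dimensional
representation $M$ of $G_3$ comes from some $Q_j$, and by construction
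$\HH^n(G_3,M)=\varinjlim\HH^n(Q_i,M)\neq0$ for all $n$. By Theorem~\ref{MT:A},
$\Dqc(BG_3)$ has no non-zero compact object.

Suppose that $(G_3)_K$ has a non-trivial subgroup of finite type, where we may
assume that $K$ is algebraically closed. Then it has a subgroup $\Gamma$
isomorphic to $\alpha_p$ or $\Z/p\Z$. The Verschiebung vanishes on $\Gamma$,
while its kernel on $Q_0$ is $N_0$. So $\Gamma$ maps into $(N_0)_K$, that is,
$\Gamma\subseteq N_K$. This contradicts $\cd N\leq1$, by Lemma~\ref{L:idim}.
Hence there is no such subgroup, and $G_3$ is not poor by
Lemma~\ref{L:not-poor}.
\end{proof}

\appendix
\section{Cores and adjoint functors}\label{A:appendix}
This appendix supplies the structure theory and the functors that were used
above. Quotients are taken in the fpqc topology. A group scheme $G$ over a field
is separated, its open subgroups are closed, and its identity component $G^0$ is
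quasi-compact and geometrically irreducible
\cite[Tags 047L, 047T, 0B7R]{Stacks}. The first part of the next proof adapts
van Dantzig's argument for totally disconnected locally compact groups.

\begin{lemma}\label{L:core}
Every group scheme $G$ over $k$ has a quasi-compact open subgroup. If $G'$ is
such a subgroup, then $G/G'$ is an \'etale $k$-scheme, and $G'$ has an affine
normal subgroup with proper quotient.
\end{lemma}
\begin{proof}
Call a subset of $G$ \emph{saturated} if, for every field $K$, its $K$-points
are stable under translation by the normal subgroup $G^0(K)$. Such a subset is
stable under specialization. Indeed, let $x'$ specialize to $x$, let
$K=\kappa(x)$, and let $g\in G(K)$ be the canonical point. By flatness, $x'$
lifts to a generization of $g$ in $G_K$, and this lies in $gG^0_K$. It follows
that a saturated subset is closed if it is the image of a quasi-compact
morphism.

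Let $U$ be an affine open neighborhood of the identity and let $W=UG^0$.
Projections from products over a field are open, so $W$ is open. It is also
quasi-compact and saturated, hence closed. Consider the open and closed subset
\[
Z=\{(g,w): gw\notin W\}\subseteq G\times W.
\]
Its projection $Z'\subseteq G$ is open, saturated, and the image of a
quasi-compact morphism, so it is also closed. Let $G'$ be the complement of
$Z'\cup Z'^{-1}$. A point $g\in G(K)$ lies in $G'$ exactly when $gW_K=W_K$.
Hence $G'$ is an open and closed subgroup. It is contained in $W$, so it is
quasi-compact.

Now let $G'$ be any quasi-compact open subgroup, and let $k^s$ be a separable
closure of $k$. For a field $K\supseteq k^s$, the map $G_K\to G_{k^s}$ is open
and surjective with connected fibers. So for $g\in G(K)$, the coset $gG'_K$ is
the preimage of a quasi-compact open and closed subset of $G_{k^s}$. These
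subsets are $G'$-torsors and partition $G_{k^s}$. The Galois group permutes them
with open stabilizers. Thus $G/G'$ is an \'etale $k$-scheme.

By Perrin's approximation theorem \cite{Per76}, there is a faithfully flat
homomorphism $G'\to Q$ with affine kernel and $Q$ of finite type. By
\cite[Thm.~2]{Bri17}, $Q$ has an affine normal subgroup with proper quotient.
Its preimage in $G'$ is as required.
\end{proof}

\begin{lemma}\label{L:adjoints}
Let $H\subseteq G$ be a subgroup such that $Y=G/H$ is a scheme, and let
$\pi\colon BH\to BG$ be the induced morphism.
\begin{enumerate}
\item\label{adj:push} If $Y$ is quasi-compact and quasi-separated, then $\pi_*$
  preserves coproducts. If $Y$ is of finite type and of dimension $g$, then
  $\pi_*$ sends $\Dqc^{\leq0}(BH)$ to $\Dqc^{\leq g}(BG)$.
\item\label{adj:proper} If $G$ is quasi-compact and $Y$ is proper, then $\pi_*$
  has a conservative right adjoint that preserves coproducts.
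\item\label{adj:etale} If $Y$ is \'etale, then $\pi^*$ has a $t$-exact left
  adjoint $\pi_!$, and the identity functor is a direct summand of $\pi^*\pi_!$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $BH=[Y/G]$. By fpqc descent, $\pi^*$ is the limit of the pullback
functors along the projections $q\colon G^n\times Y\to G^n$. The limit may be
taken over the face maps, which are flat and give cartesian squares. Hence
termwise adjoints that commute with flat base change induce an adjoint on the
limit, and this adjoint is computed termwise.

For \eqref{adj:push}, apply this to $q_*$. We find that $f^*\pi_*X$ is the
derived global sections of the pullback of $X$ to $Y$, and both claims follow.

For \eqref{adj:proper}, each $q$ is a proper, flat and finitely presented
morphism of quasi-compact separated schemes. The right adjoint of $q_*$
therefore commutes with base change, and it is given by
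$X\mapsto X\boxtimes\omega_Y$, where $\omega_Y$ is the dualizing complex of $Y$
\cite[\S4.7]{Lip09}. This functor is conservative and preserves coproducts.

For \eqref{adj:etale}, each $q$ is a disjoint union of finite \'etale morphisms.
The direct sum of their pushforwards is left adjoint to $q^*$, is $t$-exact, and
commutes with base change. This gives $\pi_!$, as well as an isomorphism
$\pi^*\pi_!\simeq(p_1)_!p_2^*$, where $p_1$ and $p_2$ are the projections from
$BH\times_{BG}BH=[Y\times Y/G]$. The diagonal of $Y\times Y$ is open, closed and
$G$-stable, and it contributes the identity functor as a direct summand.
\end{proof}

\end{document}
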